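\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The ground state energy of interacting bosons is a complete graph invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bose--Hubbard model on a graph describes $k$ identical particles that hop along the edges and interact, with strength $U$, when they share a vertex. It interpolates between the $k$-th cartesian power of the graph ($U=0$) and its $k$-th symmetric power ($U=\infty$). For fixed $k$ its spectrum is known not to be a complete graph invariant. This leaves the question of whether it becomes one when $k$ grows with the graph.

We show that it does, and that one eigenvalue is enough. For every $n$, every sufficiently large $k$ and every transcendental $U$, the ground state energy determines each connected $n$-vertex graph up to isomorphism. As a consequence, a connected graph is also determined by the spectral radius of a single symmetric power of its product with suitable complete graphs. The proof treats the number of particles as a continuous variable and recovers the vertices from the poles of the perturbation series.
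\end{abstract}

\section{Introduction}

One particle walking on a graph sees the adjacency spectrum, which does not determine the graph. Several interacting particles see more. Rudolph \cite{Rudolph} and Audenaert \emph{et al.} \cite{AGRR} proposed as invariants the spectra of the symmetric powers $G^{\{k\}}$, which describe $k$ particles that may not share a vertex. Gamble \emph{et al.} \cite{Gamble} allowed sharing at an energy cost, that is, they used the Bose--Hubbard Hamiltonian
\begin{equation} \label{BH}
\mathcal{H}= -\sum_{u\sim w}\left(c_u^{\dagger}c_w+c_w^{\dagger}c_u\right)+\frac U2\sum_u n_u(n_u-1), \qquad n_u=c_u^{\dagger}c_u ,
\end{equation}
where the first sum runs over the edges. They found that the quantum walk of two interacting bosons separated all the strongly regular graphs they tested.

No fixed number of particles works for all graphs. Alzaga, Iglesias and Pignol \cite{AIP} proved that the $2k$-dimensional Weisfeiler--Lehman coloring determines the spectrum of $G^{\{k\}}$. By the examples of Cai, F\"urer and Immerman \cite{CFI}, graphs on $n$ vertices then require $k=\Omega(n)$. Barghi and Ponomarenko \cite{BP} also obtained cospectral $k$-th symmetric powers for each $k$, and Smith \cite{Smith} extended the negative result to (\ref{BH}).

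These results do not say whether such a model determines the graph once it has enough particles. Positive answers have been conjectured or asked for in related settings: by Hen and Young \cite{HY} for ground state measurements in the quantum Ising model, by Vinci \emph{et al.} \cite{Vinci} for its spectrum, and by Szegedy \cite{Szegedy} for QAOA energies (see also \cite{BM}). The evidence in those works is numerical. Completeness has been proved for the collection of detection probabilities of Gaussian boson sampling \cite{Bradler}, which are not spectral data.

In this paper we settle the question for the Bose--Hubbard model. Let $E_k(G,U)$ be the lowest eigenvalue of (\ref{BH}) on the space of $k$ particles. Our main result is the following.

\begin{thm} \label{main}
For every $n$ there is a number $k_0(n)$ with the following property. Let $k\geq k_0(n)$, and let $U$ be a transcendental real number. Then two connected graphs $G$ and $H$ with at most $n$ vertices are isomorphic if and only if
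$$E_k(G,U)=E_k(H,U).$$
For given $n$ and $k\geq k_0(n)$, the same holds for all but finitely many real algebraic $U$.
\end{thm}

Thus one fixed Hamiltonian, say the repulsive one with $U=\pi$, assigns different sequences of ground state energies to non-isomorphic connected graphs. Adding a vertex adjacent to all the others reduces arbitrary graphs to connected ones. Some values of $U$ must be excluded, since $E_k(G,0)$ is just $-k$ times the spectral radius of $G$.

The theorem has a consequence for the symmetric powers themselves. Let $G_{m,s}$ be the graph obtained from the cartesian product of $G$ and $K_m$ by replacing each vertex by a clique of size $s$, and each edge by a complete bipartite graph.

\begin{thm} \label{hardcore}
Let $k\geq k_0(n)$. For every sufficiently large $s$, and every $m$ sufficiently large in terms of $n,k,s$, two connected graphs $G$ and $H$ with at most $n$ vertices are isomorphic if and only if $(G_{m,s})^{\{k\}}$ and $(H_{m,s})^{\{k\}}$ have the same spectral radius.
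\end{thm}

These theorems concern the information held by the spectrum, and they give no efficient isomorphism test. We obtain no explicit bound on $k_0(n)$. It is at least of order $n$, because the interaction depends only on which particles coincide, so that the argument of \cite{AIP} applies to (\ref{BH}). We do not decide whether polynomially many bosons suffice. Nor do we settle the corresponding questions for the symmetric powers of $G$ itself or for the Ising model.

The idea of the proof is as follows. For strong attraction the particles gather on one vertex, and the energy has a perturbation series whose coefficients are rational functions of the particle number. These functions have poles, at non-integer particle numbers, where the condensate resonates with states that have large clumps on other vertices. We show that if two graphs share a series, then they also share the series on the other side of such a resonance. The sizes of the new clumps become new independent variables. This plays the role of individualizing vertices, and we repeat it until every vertex has its own variable. The second order term then displays the adjacency matrix.

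The effective matrices that we use are due to Bloch \cite{Bloch}. The principle that a resonance joins two sheets of a spectral variety comes from the theory of periodic Schr\"odinger operators \cite{Kohn, KT}; see \cite{Liu} for a recent irreducibility theorem in that setting. We use no results from that theory.

The paper is organized as follows. Section \ref{powers} describes the model as a power of a graph, and Section \ref{effective} recalls formal perturbation theory. In Section \ref{pinned} we attach a power series to each tuple of vertices. Section \ref{resonances} explains how the equality of two such series passes through a resonance. We apply this to a single vertex in Section \ref{first}, where the computation is shortest, and to longer tuples in Section \ref{next}. Theorems \ref{main} and \ref{hardcore} are proved in Sections \ref{proofmain} and \ref{proofhard}.

\section{Bosonic powers of graphs}
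\label{powers}

Graphs are finite and simple. Let $G$ have vertex set $V$, and let $e_u\in\Z^V$ be the unit vector of $u$. The orbits of the symmetric group on the $k$-tuples of vertices are the \textit{occupations}: the vectors $a\in\Z_{\geq0}^V$ with sum $k$. On the space with basis $|a\rangle$ we define
\begin{equation} \label{AD}
A|a\rangle=\sum_{u}\sum_{w\sim u}a_u\,|a-e_u+e_w\rangle ,\qquad
D|a\rangle=\Big(\sum_u a_u^2\Big)|a\rangle .
\end{equation}
So $A$ is the adjacency operator of the quotient of the $k$-th cartesian power of $G$ by the symmetric group. If each $|a\rangle$ is divided by $\prod_u\sqrt{a_u!}$, then $A$ becomes the symmetric hopping matrix of (\ref{BH}), and $\mathcal{H}=-A+\frac U2(D-k)$. Let $\rho_{G,k}(g)$ be the largest eigenvalue of $A+gD$. Then
\begin{equation} \label{energy}
E_k(G,U)=-\rho_{G,k}(-U/2)-Uk/2 .
\end{equation}

\begin{prop} \label{analytic}
Let $G$ and $H$ be connected. Either $\rho_{G,k}$ and $\rho_{H,k}$ are the same function on $\mathbb{R}$, or they agree only at finitely many points, all of them algebraic.
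\end{prop}

\textit{Proof:}
Any two occupations of a connected graph are joined by a sequence of hops. By the Perron--Frobenius theorem, $\rho_{G,k}(g)$ is a simple eigenvalue for every real $g$, so it is real analytic. Let $f=\rho_{G,k}-\rho_{H,k}$, and assume that $f$ is not identically zero.

If $X(g)$ and $Y(g)$ are the two matrices, then $f(g)$ is an eigenvalue of $X\otimes I-I\otimes Y$. Write the characteristic polynomial of this matrix as $y^eR(y,g)$, with $R\in\Z[y,g]$ and $R(0,g)$ a nonzero polynomial. We have $R(f(g),g)=0$ on the dense set where $f\neq0$, hence everywhere. Every zero of $f$ is therefore a root of $R(0,g)$. \qed

\section{Effective matrices}
\label{effective}

Let $R$ be a commutative ring and $\mathcal{B}$ a set of states. Let $D$ be a diagonal matrix over $R$ with entries $D(b)$, $b\in\mathcal{B}$, and let $A$ be a $\mathcal{B}\times\mathcal{B}$ matrix with finitely many nonzero entries in each column. A finite set $S\subseteq\mathcal{B}$ is \textit{admissible} over $R$ if $D(b)-D(s)$ is a unit for all $s\in S$ and $b\notin S$. We write $P$ for the restriction to the rows indexed by $S$.

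\begin{prop} \label{Bloch}
Let $S$ be admissible.
\begin{enumerate}
\item There is a unique pair of power series $\Omega$, $M_S$ in $t$, whose coefficients are finitely supported matrices over $R$ of sizes $\mathcal{B}\times S$ and $S\times S$, such that
\begin{equation} \label{wave}
(D+tA)\,\Omega=\Omega M_S,\qquad P\Omega=I .
\end{equation}
Any solution of (\ref{wave}) modulo $t^j$ agrees with this pair modulo $t^j$.
\item Put $\chi_S(y)=\det(y-M_S)$, with $\chi_\emptyset=1$. If $S$ is a disjoint union of admissible sets $S_i$, then $\chi_S=\prod_i\chi_{S_i}$.
\end{enumerate}
\end{prop}

\textit{Proof:}
The rows of (\ref{wave}) indexed by $S$ say that $M_S=D|_S+tPA\Omega$. The other rows then say that
\begin{equation} \label{recursion}
\big(D(b)-D(s)\big)\,\Omega(b,s)=t\,\big(\Omega PA\Omega-A\Omega\big)(b,s)\qquad (b\notin S,\ s\in S).
\end{equation}
This determines each coefficient of $\Omega$ from the earlier ones, and proves the first statement.

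For the second, place the solutions for the sets $S_i$ side by side to form $\Omega'$. The matrix $T=P\Omega'$ is the identity modulo $t$, so it is invertible. The pair $\Omega'T^{-1}$, $T(\bigoplus_iM_{S_i})T^{-1}$ solves (\ref{wave}). \qed

\medskip
By uniqueness, $M_S$ does not change when $R$ is enlarged. If $\mathcal{B}$ is finite, then $M_{\mathcal{B}}=D+tA$.

\section{The series of a tuple of vertices}
\label{pinned}

Let $\mathbf{v}=(v_1,\dots,v_q)$, with $q\geq1$, be a tuple of distinct vertices of $G$. We call these vertices \textit{pinned} and the others \textit{free}. We place an indeterminate number $z_i$ of particles on $v_i$, and work over $K=\Q(z_1,\dots,z_q)$. For a vertex $u$ we write $z_u=z_i$ if $u=v_i$, and $z_u=0$ if $u$ is free.

A \textit{state} of $(G,\mathbf{v})$ is a vector $b\in\Z^V$ with sum $0$ that is nonnegative on the free vertices. It stands for the occupation $z+b$. Following (\ref{AD}), and subtracting a constant from $D$, we put
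$$
A|b\rangle=\sum_u\sum_{w\sim u}(z_u+b_u)\,|b-e_u+e_w\rangle,\qquad
D(b)=2\sum_{i}z_ib_{v_i}+\sum_ub_u^2 .
$$
The step from $b$ to the state $b-e_u+e_w$ is a \textit{hop}, and $z_u+b_u$ is its \textit{rate}. Every hop can be reversed, so the states form a graph.

Since $D(b)\neq0$ for $b\neq0$, the set $\{0\}$ is admissible over $K$. Its effective matrix is a single power series, which we denote by
$$\Lambda_{G,\mathbf{v}}\in K[[t]].$$
It has no constant term. For $\Lambda=\Lambda_{G,\mathbf{v}}$, equation (\ref{wave}) reads $\Lambda=t(A\Omega)(0)$ and $(\Lambda-D(b))\Omega(b)=t(A\Omega)(b)$ for $b\neq0$. Iterating, we obtain the Brillouin--Wigner formula
\begin{equation} \label{walks}
\Lambda=\sum_{\gamma}\ \frac{t^{N}\operatorname{rate}(\gamma)}{\prod_{0<i<N}\big(\Lambda-D(b_i)\big)} .
\end{equation}
The sum runs over the closed walks $\gamma=(0,b_1,\dots,b_{N-1},0)$, $N\geq2$, whose inner states $b_i$ are all nonzero, and $\operatorname{rate}(\gamma)$ is the product of the rates of the hops.

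\begin{prop} \label{second order}
Let $f_i$ be the number of free neighbors of $v_i$. Then
$$
\Lambda_{G,\mathbf{v}}=\frac{t^2}{2}\Bigg(\sum_{\substack{i<j\\ v_i\sim v_j}}\frac{z_i^2+z_j^2+z_i+z_j}{(z_i-z_j)^2-1}+\sum_i\frac{f_i\,z_i}{z_i-1}\Bigg)+O(t^3).
$$
In particular, $\Lambda_{G,\mathbf{v}}$ determines the numbers $f_i$ and which pairs $v_i,v_j$ are adjacent.
\end{prop}

\textit{Proof:}
A hop from $u$ to $w$, followed by its reverse, contributes $z_u(z_w+1)/\big(2(z_u-z_w-1)\big)$ to the coefficient of $t^2$ in (\ref{walks}). Adding these terms gives the formula. The coefficient has a pole along $z_i-z_j=1$ exactly when $v_i\sim v_j$, and its residue along $z_i=1$ is $f_i/2$. \qed

\medskip
We now compare the series of a tuple with the series of longer tuples. A \textit{transfer} is a pair $(\beta,d)$, where $\beta\in\Z^q$, $d=(d_1,\dots,d_h)$ is a decreasing tuple of distinct positive integers, and $\sum\beta_i+\sum d_i=0$. For each tuple $\mathbf{w}$ of $h$ distinct free vertices, define the state
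$$b^{\mathbf{w}}=\sum_i\beta_ie_{v_i}+\sum_id_ie_{w_i}.$$
Let $S_G$ be the set of these states. On $S_G$ the function $D$ has the constant value
$$\ell=2\sum_i\beta_iz_i+\sum_i\beta_i^2+\sum_id_i^2,$$
which does not depend on the graph. The transfer is \textit{isolated} in $G$ if no other state has $D(b)=\ell$. In that case $S_G$ is admissible over $K$. We say that $d$ is \textit{$j$-separated} if $d_i\geq5j^2d_{i+1}$ for $1\leq i\leq h$, where $d_{h+1}=1$.

\begin{prop} \label{freezing}
Suppose that the transfer is isolated and that $d$ is $j$-separated. Then the substitution $(z_1,\dots,z_{q+h})\mapsto(z+\beta,d)$ is defined on the coefficients of $t^0,\dots,t^{j-1}$ in each $\Lambda_{G,(\mathbf{v},\mathbf{w})}$, and
$$
M_{S_G}\equiv\operatorname{diag}_{\mathbf{w}}\Big(\ell+\Lambda_{G,(\mathbf{v},\mathbf{w})}(z+\beta,d)\Big)\pmod{t^j}.
$$
Similarly, for the $k$-particle operators (\ref{AD}), the set $S=\{ke_w: w\in V\}$ and $k\geq5j^2$,
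$$
M_S\equiv\operatorname{diag}_{w}\big(k^2+\Lambda_{G,(w)}(k)\big)\pmod{t^j}.
$$
\end{prop}

\textit{Proof:}
Let $D'$ be the diagonal function of $(G,(\mathbf{v},\mathbf{w}))$, and let $\Omega^{\mathbf{w}}$ be its solution of (\ref{wave}) for the set $\{0\}$. By (\ref{recursion}), the equations modulo $t^j$ involve only states $b'$ at distance less than $j$ from $0$. The only denominators are the values $D'(b')$ at such states $b'\neq0$. These states satisfy $\sum_u|b'_u|\leq2j$.

We claim that $D'(b')$ remains nonzero after the substitution. This is clear if some $b'_{v_i}\neq0$. Otherwise it becomes
$$2\sum_id_ib'_{w_i}+\sum_u(b'_u)^2.$$
If all $b'_{w_i}$ vanish, this is positive. If $i$ is the first index with $b'_{w_i}\neq0$, the $i$-th term has absolute value at least $2d_i$, while the rest adds up to at most $4jd_{i+1}+4j^2<2d_i$. This proves the claim.

Since every $d_i$ exceeds $j$, the translation $b'\mapsto b^{\mathbf{w}}+b'$ carries these states to states of $(G,\mathbf{v})$. After the substitution it preserves the hops and their rates, and $D(b^{\mathbf{w}}+b')=\ell+D'(b')$. By the claim, only $b'=0$ lands in $S_G$. So the translated vectors $\Omega^{\mathbf{w}}$ are the columns of a solution of (\ref{wave}) modulo $t^j$, with the stated diagonal matrix. Proposition \ref{Bloch} gives the first congruence.

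The second follows by the same argument with no pinned vertices and $d=(k)$. Here $S$ is admissible over $\Q$, because the vectors $ke_w$ are the only occupations with $D=k^2$. \qed

\begin{prop} \label{interpolation}
Let $\mathbf{v}$ and $\mathbf{v}'$ be $q$-tuples in $G$ and $H$. Suppose that for every $j$ there is a Zariski dense set of $j$-separated $h$-tuples $d$, each belonging to a transfer that is isolated in both graphs and for which $\chi_{S_G}$ and $\chi_{S_H}$ have a common factor over $K((t))$. Then
$$\Lambda_{G,(\mathbf{v},\mathbf{w})}=\Lambda_{H,(\mathbf{v}',\mathbf{w}')}$$
for some $h$-tuples $\mathbf{w}$ and $\mathbf{w}'$ of free vertices.
\end{prop}

\textit{Proof:}
If not, the product of all the differences $\Lambda_{G,(\mathbf{v},\mathbf{w})}-\Lambda_{H,(\mathbf{v}',\mathbf{w}')}$ is a nonzero series. Let $f(z_1,\dots,z_{q+h})\,t^e$ be its first term, and take $j>e$. By Proposition \ref{freezing}, the resultant of $\chi_{S_G}$ and $\chi_{S_H}$ is
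$$f(z+\beta,d)\,t^e+O(t^{e+1}).$$
This resultant is zero. Hence the numerator of $f$ vanishes identically in $z_1,\dots,z_q$ when its last $h$ variables are set equal to $d$. This holds for a Zariski dense set of $d$, so $f=0$, a contradiction. \qed

\section{Resonances}
\label{resonances}

Fix a transfer $(\beta,d)$. The polynomial $\ell$ has degree one. Let $\OO\subset K$ be the ring of rational functions whose denominator is not divisible by $\ell$. It is a discrete valuation ring. We call the transfer \textit{simple} in $G$ if the only nonzero states $b$ for which $\ell$ divides $D(b)$ are those of $S_G$. A simple transfer is isolated.

The next proposition is the heart of the argument. It shows that a pole of the series forces the two graphs to have a second eigenvalue in common.

\begin{prop} \label{link}
Suppose that $\Lambda_{G,\mathbf{v}}=\Lambda_{H,\mathbf{v}'}=\Lambda$ and that the transfer is simple in both graphs. If $\Lambda\notin\OO[[t]]$, then $\chi_{S_G}$ and $\chi_{S_H}$ have a common factor over $K((t))$.
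\end{prop}

\textit{Proof:}
By simplicity, $\{0\}\cup S_G$ is admissible over $\OO$. Over $K$, each of its two parts is admissible. By Proposition \ref{Bloch}, the monic polynomial
$$Q_G=\chi_{\{0\}\cup S_G}=(y-\Lambda)\,\chi_{S_G}$$
has coefficients in $\OO[[t]]$. The same holds for $Q_H=(y-\Lambda)\chi_{S_H}$.

Suppose that $\chi_{S_G}$ and $\chi_{S_H}$ are coprime. Then the greatest common divisor of $Q_G$ and $Q_H$ is $y-\Lambda$. The Euclidean algorithm computes it inside the fraction field of $\OO[[t]]$, so $\Lambda$ belongs to that field. Also $\Lambda$ is integral over $\OO[[t]]$, being a root of $Q_G$. But $\OO[[t]]$ is a regular local ring, hence integrally closed \cite[\S 19]{Matsumura}. Thus $\Lambda\in\OO[[t]]$, against the hypothesis. \qed

\medskip
To produce poles we must rule out cancellation between different walks. We do this by looking at signs.

\begin{prop} \label{pole}
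Suppose that the transfer is simple in $G$, and that $\ell$ is not proportional to $z_i-a$ for any $i$ and any integer $a$. Let $s_0$ be a state of $S_G$ nearest to $0$. Suppose that there is a real point $\zeta$ with $\ell(\zeta)=0$ at which
\begin{enumerate}
\item all shortest paths from $0$ to $s_0$ have the same nonzero product of rates, and
\item $D(b)<0$ for every inner state $b$ of such a path.
\end{enumerate}
Then $\Lambda_{G,\mathbf{v}}\notin\OO[[t]]$.
\end{prop}

\textit{Proof:}
Let $L$ be the distance from $0$ to $s_0$. For each $s\in S_G$ at distance $L$, put
$$
\Phi_s=\sum_{\gamma}\frac{\operatorname{rate}(\gamma)}{\prod_{0<i<L}\big(-D(b_i)\big)},
$$
where $\gamma=(0,b_1,\dots,b_{L-1},s)$ runs over the shortest paths to $s$. Their inner states lie outside $S_G\cup\{0\}$, so $\Phi_s\in\OO$. At $\zeta$ all the terms of $\Phi_{s_0}$ are nonzero and have the same sign. Hence $\Phi_{s_0}\notin\ell\OO$.

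For a state $b$ let
$$\mu(b)=\prod_u\frac{\Gamma(z_u+b_u+1)}{\Gamma(z_u+1)}\in K.$$
If $b\to b'$ is a hop, the rate of its reverse is $\mu(b')/\mu(b)$ times its own rate. So reversing a path from $0$ to $s$ multiplies its rate by $\mu(s)$. The value $\mu=\mu(s)$ is the same for all $s\in S_G$. It is a product of positive integers and factors $(z_i-a)^{\pm1}$ with $a\in\Z$, so it is a unit of $\OO$.

Now use (\ref{walks}). The coefficient of $t^j$ on the right involves only walks of length at most $j$, and only coefficients of $\Lambda$ of order less than $j$. Closed walks of length less than $2L$ avoid $S_G$. By induction, the coefficients of $\Lambda$ of order less than $2L$ lie in $\OO$. A closed walk of length $2L$ that meets $S_G$ consists of a shortest path to some $s$ and the reverse of a shortest path to $s$. Therefore the coefficient of $t^{2L}$ is an element of $\OO$ plus
$$-\frac{\mu}{\ell}\sum_s\Phi_s^2 .$$
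The field $\OO/\ell\OO$ is a field of rational functions over $\Q$ in $q-1$ variables. In such a field, a sum of squares is nonzero as soon as one term is. So the displayed expression is not in $\OO$. \qed

\section{From one pinned vertex to three}
\label{first}

With one pinned vertex there is a single variable $z$. Moving $r$ particles to one other vertex gives a resonance at the integer $z=r$, and this transfer need not be simple. We move the particles to two vertices instead, and choose their total number to be prime.

\begin{thm} \label{one to three}
Suppose that $\Lambda_{G,(v)}=\Lambda_{H,(v')}$ and that $v$ has degree at least two. Then $\Lambda_{G,(v,w_1,w_2)}=\Lambda_{H,(v',w_1',w_2')}$ for some vertices $w_1,w_2$ and $w_1',w_2'$.
\end{thm}

\textit{Proof:}
Take an integer $c\geq1$ and a prime $p>3c^2$. Consider the transfer $\beta=(-p)$, $d=(p-c,c)$. Then
$$\ell=-2p(z-\zeta),\qquad \zeta=p-c+\frac{c^2}{p},$$
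and $\zeta$ is not an integer.

We first check that the transfer is simple in any graph. Let $b$ be a state whose free entries have sum $N\geq1$ and sum of squares $\sigma$. Then $\ell$ divides $D(b)$ exactly when
$$N^2+\sigma=2N\zeta.$$
In that case $2Nc^2/p$ is an integer and $N<2\zeta<2p$. Hence $N=p$ and $\sigma=(p-c)^2+c^2$. Let $p-x$ be the largest free entry. From $\sigma\leq p(p-x)$ we get $0\leq x<2c$. Write $\sigma=(p-x)^2+\sigma'$, where $0\leq\sigma'\leq x^2$. Then
$$2p(c-x)=2c^2-x^2-\sigma' .$$
The right side has absolute value at most $6c^2<2p$. So $x=c$ and $\sigma'=c^2$, which means that the remaining $c$ particles sit on one vertex. Thus the free entries are $p-c$ and $c$, as required.

Next we apply Proposition \ref{pole} to $G$. Reaching $S_G$ takes at least $p$ hops. Let $s_0$ have $p-c$ and $c$ particles on two neighbors of $v$. The shortest paths to $s_0$ consist of $p$ hops out of $v$. Each has rate $z(z-1)\cdots(z-p+1)$, which is nonzero at $\zeta$. An inner state, with $\alpha$ and $\alpha'$ particles on the two neighbors, has
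$$
D=2(\alpha+\alpha')\big(\nu(\alpha,\alpha')-z\big),\qquad
\nu(\alpha,\alpha')=\alpha+\alpha'-\frac{\alpha\alpha'}{\alpha+\alpha'} .
$$
The function $\nu$ is strictly increasing in each argument, and $\nu(p-c,c)=\zeta$. So $D<0$ at $\zeta$, and $\Lambda_{G,(v)}\notin\OO[[t]]$.

By Proposition \ref{link}, the polynomials $\chi_{S_G}$ and $\chi_{S_H}$ have a common factor. Given $j$, the pair $(p-c,c)$ is $j$-separated for every $c\geq5j^2$ and every prime $p$ that is large in terms of $c$. These pairs are Zariski dense, so Proposition \ref{interpolation} finishes the proof. \qed

\section{Pinning one more vertex}
\label{next}

With two or more variables, we obtain a simple transfer by letting a second pinned vertex gain or lose a single particle.

\begin{thm} \label{step}
Let $G$ be connected. Suppose that $\Lambda_{G,\mathbf{v}}=\Lambda_{H,\mathbf{v}'}$ for two tuples of length $q\geq2$, and that $G$ has a free vertex. Then $\Lambda_{G,(\mathbf{v},x)}=\Lambda_{H,(\mathbf{v}',x')}$ for some free vertices $x$ and $x'$.
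\end{thm}

\textit{Proof:}
Consider the triples $(v_i,v_j,w)$ in which $i\neq j$ and $w$ is a free neighbor of $v_i$. They exist because $G$ is connected. Choose one that minimizes
$$\delta=\min\{\dist(v_j,w),\ \dist(v_j,v_i)\}.$$
After reordering both tuples in the same way, we may assume that $i=1$ and $j=2$.

Let $n$ bound the number of vertices of both graphs, let $r\geq n$, and let $\varepsilon=\pm1$. We use the transfer
$$\beta=(-r-\varepsilon,\ \varepsilon,\ 0,\dots,0),\qquad d=(r),$$
for which
$$\ell=-2(r+\varepsilon)z_1+2\varepsilon z_2+(r+\varepsilon)^2+1+r^2 .$$

This transfer is simple in both graphs. Indeed, suppose that $b\neq0$ and $D(b)=\kappa\ell$ with $\kappa\in\Q$. The pinned entries of $b$ are $\kappa\beta$, so $\kappa$ is an integer. The free entries have sum $\kappa r$, so $\kappa\geq1$, and their sum of squares $\sigma$ is at least $\kappa^2r^2/n$. The constant terms give
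$$\kappa^2\big((r+\varepsilon)^2+1\big)+\sigma=\kappa\big((r+\varepsilon)^2+1+r^2\big).$$
If $\kappa\geq2$, this implies $(r+\varepsilon)^2+1+2r^2/n\leq r^2$, which is false for $r\geq n$. So $\kappa=1$ and $\sigma=r^2$, and the $r$ free particles sit on one vertex.

We now choose $\varepsilon$ and verify the hypotheses of Proposition \ref{pole} in $G$, with $s_0=b^{w}$. There are two cases.

\medskip
\textit{Case 1: $\dist(v_2,w)=\delta$.} Take $\varepsilon=-1$. For a free vertex $x$, a hop changes $\sum_ub_u\dist(u,x)$ by at most one. So the distance from $0$ to $b^x$ is at least
$$(r-1)\dist(v_1,x)+\dist(v_2,x)\geq r-1+\delta .$$
The last inequality follows from the minimality of $\delta$ if $x\sim v_1$, and from $r\geq n$ otherwise. The value $r-1+\delta$ is attained for $x=w$. Thus $b^w$ is a nearest state of $S_G$, and every hop of a shortest path to it moves a particle closer to $w$.

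These hops form an acyclic flow. It decomposes into $r-1$ hops from $v_1$ to $w$ and one geodesic from $v_2$ to $w$. All inner vertices of this geodesic are free. Indeed, $v_1$ cannot be one of them since $\dist(v_2,v_1)\geq\delta$, and any other pinned vertex would give a triple with smaller $\delta$. Hence the geodesic is traversed in order by one extra particle, and the rate of the whole path is
$$z_2\cdot z_1(z_1-1)\cdots(z_1-r+2).$$
Let $\zeta$ have $z_1=r-\frac12$ and $z_2=\frac{r+1}{2}$, the other coordinates being arbitrary. Then $\ell(\zeta)=0$ and the rate is positive. At an inner state, let $\alpha$ be the number of hops made so far from $v_1$ to $w$. The value of $D$ at $\zeta$ depends on the position of the extra particle:
$$
\begin{array}{lll}
\text{not yet departed:} & -2\alpha(z_1-\alpha), & 1\leq\alpha\leq r-1,\\[2pt]
\text{in transit:} & -2\alpha(z_1-\alpha)-(r-1), & 0\leq\alpha\leq r-1,\\[2pt]
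\text{arrived:} & -2\alpha(z_1-\alpha-1)-(r-1), & 0\leq\alpha\leq r-2 .
\end{array}
$$
All these numbers are negative.

\medskip
\textit{Case 2: $\dist(v_2,v_1)=\delta<\dist(v_2,w)$.} Take $\varepsilon=1$. Using the sum $\sum_ub_u\dist(v_1,u)$, we see that the distance from $0$ to $b^x$ is at least $r\dist(v_1,x)+\delta\geq r+\delta$. This value is attained for $x=w$.

As before, a shortest path to $b^w$ decomposes into $r$ hops from $v_1$ to $w$ and one geodesic from $v_1$ to $v_2$. The inner vertices of the geodesic are free, by the minimality of $\delta$. They differ from $w$, since $\dist(v_2,w)>\delta$. So the geodesic is again traversed by one extra particle, and the rate of the path is
$$z_1(z_1-1)\cdots(z_1-r).$$
Let $\zeta$ have $z_1=r+\frac12$ and $z_2=\frac{r-1}{2}$. Then $\ell(\zeta)=0$ and the rate is positive. With $\alpha$ as above, the values of $D$ at $\zeta$ are
$$
\begin{array}{lll}
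\text{not yet departed:} & -2\alpha(z_1-\alpha), & 1\leq\alpha\leq r,\\[2pt]
\text{in transit:} & 2-2(\alpha+1)(z_1-\alpha), & 0\leq\alpha\leq r,\\[2pt]
\text{arrived:} & r+1-2(\alpha+1)(z_1-\alpha), & 0\leq\alpha\leq r-1 .
\end{array}
$$
The function $(\alpha+1)(z_1-\alpha)$ is concave. It is at least $r+\frac12$ for $0\leq\alpha\leq r-1$, and it equals $\frac{r+1}{2}>1$ at $\alpha=r$. So these numbers are also negative.

\medskip
In both cases Proposition \ref{pole} gives $\Lambda_{G,\mathbf{v}}\notin\OO[[t]]$. By Proposition \ref{link}, $\chi_{S_G}$ and $\chi_{S_H}$ have a common factor. This holds for every $r\geq n$, so Proposition \ref{interpolation} applies. \qed

\section{Proof of Theorem 1}
\label{proofmain}

There are finitely many graphs with at most $n$ vertices. By (\ref{energy}) and Proposition \ref{analytic}, Theorem \ref{main} follows from the next statement.

\begin{thm} \label{restated}
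Let $G$ and $H$ be connected graphs. If $\rho_{G,k}$ and $\rho_{H,k}$ are the same function for infinitely many $k$, then $G$ and $H$ are isomorphic.
\end{thm}

\textit{Proof:}
Let $n$ bound the number of vertices of both graphs. Fix $j\geq3$, and take $k\geq5n^2j^2$ with $\rho_{G,k}=\rho_{H,k}$. For $t>0$, the largest eigenvalue of $D+tA$ is
$$\lambda(t)=t\,\rho_{G,k}(1/t),$$
and it is the same for both graphs. The eigenvalues of a real symmetric matrix depending linearly on $t$ can be labelled as analytic functions of $t$ \cite[Ch.~II, Thm.~6.1]{Kato}. So, for small $t>0$, $\lambda$ is given by a power series, whose constant term is $k^2$.

By Proposition \ref{Bloch}, $\det(y-D-tA)$ is the product of the polynomials $\chi_S$, where $S$ runs over the level sets of $D$. Hence the eigenvalue series of $G$ with constant term $k^2$ are exactly the roots of $\chi_S$ for $S=\{ke_v:v\in V\}$. By Propositions \ref{second order} and \ref{freezing},
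$$M_S\equiv k^2I+\frac{k\,t^2}{2(k-1)}\operatorname{diag}_v(\deg v)\pmod{t^3}.$$
Since $\lambda$ is the largest of these roots, its coefficient of $t^2$ is $k\Delta/(2(k-1))$, where $\Delta$ is the maximum degree of $G$. Proposition \ref{freezing} also gives
$$\prod_{v\in V}\big(\lambda-k^2-\Lambda_{G,(v)}(k)\big)\equiv0\pmod{t^{nj}}.$$
So one factor vanishes modulo $t^j$, and the corresponding vertex $v$ has degree $\Delta$. The same argument applies to $H$. We obtain vertices $v$ and $v'$, of maximum degree in their graphs, such that
$$\Lambda_{G,(v)}(k)\equiv\Lambda_{H,(v')}(k)\pmod{t^j}.$$

For each $j$, some pair $(v,v')$ occurs for infinitely many $k$. Since the coefficients are rational functions, for that pair $\Lambda_{G,(v)}\equiv\Lambda_{H,(v')}$ modulo $t^j$. Some pair occurs for infinitely many $j$, and for it
$$\Lambda_{G,(v)}=\Lambda_{H,(v')}.$$

By Proposition \ref{second order}, $v$ and $v'$ have the same degree $\Delta$. If $\Delta\leq1$, both graphs are $K_1$ or both are $K_2$. Otherwise, apply Theorem \ref{one to three} once, and then Theorem \ref{step} as long as $G$ has a free vertex. We arrive at tuples $\mathbf{v}$ and $\mathbf{v}'$ with $\Lambda_{G,\mathbf{v}}=\Lambda_{H,\mathbf{v}'}$, where $\mathbf{v}$ lists all the vertices of $G$.

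By Proposition \ref{second order}, no $v_i'$ has a free neighbor. As $H$ is connected, $\mathbf{v}'$ lists all its vertices. By the same proposition, $v_i\sim v_j$ if and only if $v_i'\sim v_j'$. Thus $v_i\mapsto v_i'$ is an isomorphism. \qed

\section{Proof of Theorem 2}
\label{proofhard}

The vertices of the symmetric power $X^{\{k\}}$ are the $k$-subsets of vertices of $X$. Two of them are adjacent if one arises from the other by moving one element along an edge. Let $\theta(G,k,m,s)$ be the spectral radius of $(G_{m,s})^{\{k\}}$.

\begin{prop} \label{limit}
For fixed $G$, $k$ and $s$,
$$\lim_{m\to\infty}\big(\theta(G,k,m,s)-kms\big)=s\,\rho_{G,k}(-1/s).$$
\end{prop}

\textit{Proof:}
Put $N=ms$, and assume $N>2k$. The graph $G_{m,s}$ consists of a clique of size $N$ for each vertex of $G$, with an $s$-regular bipartite graph between the cliques of any two adjacent vertices. Write the adjacency matrix of its $k$-th symmetric power as $A_0+A_1$, where $A_0$ moves a particle inside a clique and $A_1$ moves it between cliques. Then $\|A_1\|\leq kns$, where $n=|V|$.

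Each $k$-subset has an occupation $a$, which records how many of its elements lie in each clique. On the subsets with occupation $a$, the matrix $A_0$ is the adjacency matrix of the cartesian product of the Johnson graphs $J(N,a_u)$. For $a_u\geq1$, the largest eigenvalue of $J(N,a_u)$ is $a_u(N-a_u)$, with constant eigenvector, and the next one is smaller by $N$ \cite[\S 9.1]{BCN}.

Let $W$ be the space of functions that depend only on the occupation. It follows that $A_0-kN$ preserves $W$ and acts on it as $-D$, while $A_0-kN\leq-N$ on $W^{\perp}$. Since $A_1$ is bounded independently of $m$, the largest eigenvalue of $A_0+A_1-kN$ differs by $O(1/N)$ from that of its compression to $W$.

For $u\sim w$, a subset with occupation $a$ admits on average $s\,a_u(1-a_w/N)$ moves from the clique of $u$ to that of $w$. These averages are the entries of the compression of $A_1$, in the basis of indicator functions of the occupations. So the compression of $A_0+A_1-kN$ converges to the transpose of $sA-D$, whose largest eigenvalue is $s\,\rho_{G,k}(-1/s)$. \qed

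\medskip
Now let $k\geq k_0(n)$, and let $G$ and $H$ be non-isomorphic connected graphs with at most $n$ vertices. By Theorem \ref{main}, $\rho_{G,k}(-1/s)\neq\rho_{H,k}(-1/s)$ for all large $s$. For such $s$, Proposition \ref{limit} gives $\theta(G,k,m,s)\neq\theta(H,k,m,s)$ for all large $m$. There are finitely many pairs $G,H$, so the thresholds can be chosen uniformly. This proves Theorem \ref{hardcore}. \qed

\begin{thebibliography}{99}

\bibitem{AIP} A. Alzaga, R. Iglesias and R. Pignol, Spectra of symmetric powers of graphs and the Weisfeiler-Lehman refinements, \emph{J. Combin. Theory Ser. B} 100 (2010), 671--682.

\bibitem{AGRR} K. Audenaert, C. Godsil, G. Royle and T. Rudolph, Symmetric squares of graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 74--90.

\bibitem{BP} A. R. Barghi and I. Ponomarenko, Non-isomorphic graphs with cospectral symmetric powers, \emph{Electron. J. Combin.} 16 (2009), R120.

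\bibitem{BM} S. Beasley and A. Montanaro, Testing graph isomorphism using simple quantum circuits, arXiv:2610.19962.

\bibitem{Bloch} C. Bloch, Sur la th\'eorie des perturbations des \'etats li\'es, \emph{Nuclear Phys.} 6 (1958), 329--347.

\bibitem{Bradler} K. Br\'adler, S. Friedland, J. Izaac, N. Killoran and D. Su, Graph isomorphism and Gaussian boson sampling, \emph{Spec. Matrices} 9 (2021), 166--196.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{Gamble} J. K. Gamble, M. Friesen, D. Zhou, R. Joynt and S. N. Coppersmith, Two-particle quantum walks applied to the graph isomorphism problem, \emph{Phys. Rev. A} 81 (2010), 052313.

\bibitem{HY} I. Hen and A. P. Young, Solving the graph isomorphism problem with a quantum annealer, arXiv:1207.1712.

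\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KT} H. Kn\"orrer and E. Trubowitz, A directional compactification of the complex Bloch variety, \emph{Comment. Math. Helv.} 65 (1990), 114--149.

\bibitem{Kohn} W. Kohn, Analytic properties of Bloch waves and Wannier functions, \emph{Phys. Rev.} 115 (1959), 809--821.

\bibitem{Liu} W. Liu, Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension, arXiv:2609.16763.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Rudolph} T. Rudolph, Constructing physically intuitive graph invariants, arXiv:quant-ph/0206068.

\bibitem{Smith} J. Smith, $k$-Boson quantum walks do not distinguish arbitrary graphs, arXiv:1004.0206.

\bibitem{Szegedy} M. Szegedy, What do QAOA energies reveal about graphs?, arXiv:1912.12277.

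\bibitem{Vinci} W. Vinci, K. Markstr\"om, S. Boixo, A. Roy, F. M. Spedalieri, P. A. Warburton and S. Severini, Hearing the shape of the Ising model with a programmable superconducting-flux annealer, arXiv:1307.1114.

\end{thebibliography}

\end{document}
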